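\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of the moment lower bound for non-linear stochastic heat equations on $[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the stochastic heat equation on $[0,1]$ with Dirichlet boundary condition and noise intensity $\lambda$, B.~Xie gave a lower bound on the second moment that yields both the exponential growth in time for large $\lambda$ and the noise excitation index $4$. We prove this bound by applying the Cauchy--Schwarz inequality on an interval of length of order $\lambda^{-2}$. Neither a Gaussian lower bound for the heat kernel nor a singular Gronwall inequality is needed. We also determine for exactly which continuous initial values the bound holds.
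\end{abstract}

\section{Introduction and main results}

This note concerns the dependence on the noise intensity $\lambda>0$ of the solution to
\begin{align}\label{spde}
\begin{cases}
\partial_tu(t,x)=\nu\Delta u(t,x)+\lambda\sigma(u(t,x))\dot w(t,x),& t>0,\ x\in(0,1),\\
u(t,0)=u(t,1)=0,\quad u(0,x)=u_0(x),
\end{cases}
\end{align}
where $\dot w$ is a space-time white noise and $\nu>0$ is fixed. We write $\mu=\nu\pi^2$ for the first Dirichlet eigenvalue, fix $\gamma\in(0,1/4)$ and put $J=[\gamma,1-\gamma]$. The following assumptions are in force throughout.

\smallskip\noindent
$(A.1)$ $u_0$ is non-random, continuous on $[0,1]$ and not identically zero.\\
$(A.2)$ $\sigma(0)=0$ and $\sigma$ is Lipschitz continuous with constant $K_U$.\\
$(A.3)$ $|\sigma(u)|\ge K_L|u|$ for all $u\in\mathbb R$, where $K_L>0$.
\smallskip

Let $P_t$ be the Dirichlet heat semigroup, with kernel
\begin{align}\label{kernel}
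g_D(t,x,y)=2\sum_{n\ge1}e^{-\mu n^2t}\sin(n\pi x)\sin(n\pi y).
\end{align}
By the standard theory \cite{Wal} (see also \cite{KK}), \eqref{spde} has a unique mild solution $u_\lambda$. This is an adapted random field, continuous for $t>0$, whose moments are bounded on each $[0,T]\times[0,1]$ and which satisfies
\begin{align}\label{mild}
u_\lambda(t,x)=P_tu_0(x)+\lambda\int_0^t\!\!\int_0^1g_D(t-s,x,y)\sigma(u_\lambda(s,y))\,w(dsdy).
\end{align}

Two limits have been studied. As $\lambda\to\infty$, Khoshnevisan and Kim \cite{KK} placed the $L^2$-energy between $\exp(c\lambda^2)$ and $\exp(C\lambda^4)$, and Foondun and Joseph \cite{FJ} showed that $4$ is the correct index. As $t\to\infty$, Foondun and Nualart \cite{FN} proved that the second moment decays for small $\lambda$ and grows for large $\lambda$. The main contribution of Xie \cite[Theorem 1.3]{Xie} is one inequality that gives the lower bounds in both limits. We state it first for the usual class of initial values, and treat all the others in Theorem \ref{thm-general}.

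\begin{thm}\label{thm-main}
Suppose that $u_0\ge0$ on $[0,1]$ and $u_0>0$ on $J$. Then there are $\kappa_1,\kappa_2>0$, depending only on $u_0$, $\gamma$ and $\nu$, such that for all $t>0$ and $\lambda>0$
\begin{align}\label{main}
\inf_{x\in J}\E[|u_\lambda(t,x)|^2]\ge\kappa_1\exp\big(-2\mu t+\kappa_2\lambda^4K_L^4t\big).
\end{align}
\end{thm}

Xie's proof quotes a Gaussian lower bound for $g_D$ valid for all times. It integrates this bound in separate time regimes to reach a renewal inequality with kernel $(t-s)^{-1/2}$, and then solves that inequality. Nualart's proof \cite[Theorem 1.4]{Nu}, which also covers the fractional Laplacian, has the same ingredients. The bounds of Candil, Chen and Lee \cite{CCL} for coloured noise rest on Gaussian heat kernel estimates as well.

We use none of these steps. On an interval of length $\ell$, the Cauchy--Schwarz inequality shows that the noise contributes a growth rate of at least $\lambda^2K_L^2/\ell$. Killing at the ends of the interval costs $2\mu/\ell^2$. For the best $\ell$, the difference is $\lambda^4K_L^4/(8\mu)$.

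The Cauchy--Schwarz step comes from Khoshnevisan and Kim \cite{KK}, who adapted Kaplan's eigenfunction method \cite{Kap}. They applied it on the whole interval and obtained the rate $\lambda^2$. Confining the diffusion to a small ball of optimized radius is also a known device for the linear equation; see \cite{HHNT}, where it is used with the Feynman--Kac formula, and recently \cite{BCCK}. What we add is a pointwise form of the inequality of \cite{KK} that holds on every subinterval, so that the two ideas can be combined for non-linear $\sigma$.

The hypothesis on $u_0$ printed in \cite{Xie} is only that $u_0$ is continuous and that its support meets $J$ in a set of positive measure. In that generality \eqref{main} is false. For $u_0(x)=|x-\frac12|\sin\pi x$, its left-hand side tends to $0$ as $t\downarrow0$. The next theorem covers every initial value allowed there, including those that change sign.

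\begin{thm}\label{thm-general}
Assume only $(A.1)$--$(A.3)$, and let $t_0,\lambda_0>0$. In each statement below, $\kappa_1,\kappa_2>0$ are independent of $t$ and $\lambda$ in the given range.
\begin{itemize}
\item[$(i)$] \eqref{main} holds for all $t\ge t_0$ and $\lambda\ge\lambda_0$, with $\kappa_2=\gamma/(8\mu)$. If $u_0\ge0$, it holds for all $t\ge t_0$ and $\lambda>0$.
\item[$(ii)$] \eqref{main} holds for all $t>0$ and $\lambda\ge\lambda_0$ if and only if $u_0$ has no zero in $J$.
\item[$(iii)$] \eqref{main} holds for all $t>0$ and $\lambda>0$ if and only if
\begin{align}\label{H}
\inf_{t>0,\,x\in J}e^{\mu t}|P_tu_0(x)|>0.
\end{align}
\end{itemize}
\end{thm}

\begin{rem}
$(i)$ In \cite{Xie} the equation is written with $\nu=\frac12$, the kernel is written with $\nu=1$, and the first term in the exponent is $-2\pi^2t$. For $\nu=1$ this is \eqref{main}. For $\nu=\frac12$ it is the weaker inequality with $-4\mu t$ in place of $-2\mu t$. We prove the necessity parts of Theorem \ref{thm-general} for this weaker inequality too. So, on either reading, our results give Xie's inequality whenever it is true.\\
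$(ii)$ The proof in \cite[Section 3]{Xie} uses $P_tu_0\ge Ce^{-\mu t}$ on $J$ for all $t$, which implies \eqref{H}. The hypothesis of Theorem \ref{thm-main} is the one made in \cite{Nu}, apart from continuity.
\end{rem}

Combined with a routine upper bound, these results recover the applications in \cite{Xie}.

\begin{cor}\label{cor}
Let $p\ge2$, and let $M_p(t,\lambda)$ be any one of
\[
\inf_{x\in J}\E[|u_\lambda(t,x)|^p],\qquad \E[\|u_\lambda(t)\|_{L^p}^p],\qquad \E[\|u_\lambda(t)\|_{L^\infty}^p].
\]
Put $\kappa=\gamma/(16\mu)$. There is $C_p$, depending only on $p$ and $\nu$, such that for each $\lambda>0$
\begin{align*}
\kappa\lambda^4K_L^4-\mu&\le\liminf_{t\to\infty}\frac{\log M_p(t,\lambda)}{pt}\\
&\le\limsup_{t\to\infty}\frac{\log M_p(t,\lambda)}{pt}\le C_p(\lambda^2K_U^2+\lambda^4K_U^4)-\mu,
\end{align*}
and for each $t>0$
\begin{align*}
\kappa K_L^4t\le\liminf_{\lambda\to\infty}\frac{\log M_p(t,\lambda)}{p\lambda^4}
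\le\limsup_{\lambda\to\infty}\frac{\log M_p(t,\lambda)}{p\lambda^4}\le C_pK_U^4t.
\end{align*}
In particular, $M_p$ decays exponentially for small $\lambda$, grows exponentially for large $\lambda$, and has noise excitation index $4$.
\end{cor}

Section 2 contains the whole proof of Theorem \ref{thm-main}. Theorem \ref{thm-general} is proved in Section 3 and Corollary \ref{cor} in Section 4. The upper bound is in the Appendix; none of our lower bounds depends on it.

\section{Proof of Theorem \ref{thm-main}}

Put $a=\lambda^2K_L^2$ and $f(t,x)=\E[|u_\lambda(t,x)|^2]$. By \eqref{mild}, It\^o's isometry and $(A.3)$,
\begin{align}\label{ito}
f(t,x)\ge(P_tu_0(x))^2+a\int_0^t\!\!\int_0^1g_D(t-s,x,y)^2f(s,y)\,dyds.
\end{align}
In this section we use only that $f$ is measurable, non-negative and satisfies \eqref{ito}.

For an open interval $I\subset(0,1)$, let $P_t^I$ and $g_I$ be the Dirichlet heat semigroup and kernel of $\nu\Delta$ on $I$. Since $g_I$ is the transition density of a Brownian motion killed on leaving $I$, we have $0<g_I\le g_D$ on $I\times I$.

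\begin{lem}\label{lem-CS}
Let $0<T\le\infty$, let $\varphi$ be bounded and continuous on $I$, and put $v(t,x)=P^I_t\varphi(x)$. If $|v(t,x)|\le|P_tu_0(x)|$ on $(0,T)\times I$, then
\[
f(t,x)\ge e^{at/|I|}\,v(t,x)^2\quad\text{on }(0,T)\times I.
\]
\end{lem}

\begin{proof}
For $0<s<t$ and $x\in I$, the bound $g_I\le g_D$, the Cauchy--Schwarz inequality and the semigroup property give
\[
\int_Ig_D(t-s,x,y)^2v(s,y)^2dy\ge\frac1{|I|}\Big(\int_Ig_I(t-s,x,y)v(s,y)\,dy\Big)^2=\frac{v(t,x)^2}{|I|}.
\]
Let $e_n(t)=\sum_{0\le k<n}(at/|I|)^k/k!$. If $f\ge e_nv^2$ on $(0,T)\times I$, then \eqref{ito} gives on the same set
\[
f(t,x)\ge v(t,x)^2\Big(1+\frac a{|I|}\int_0^te_n(s)\,ds\Big)=e_{n+1}(t)\,v(t,x)^2.
\]
Start from $e_0=0$ and let $n\to\infty$.
\end{proof}

We now choose the interval. Write $\Phi(t,x)=e^{\mu t}P_tu_0(x)$ and $J_\delta=[\gamma-\delta,1-\gamma+\delta]$ for $0<\delta<\gamma$.

\begin{lem}\label{lem-choice}
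If $|\Phi|\ge c>0$ on $(0,T)\times J_\delta$, then
\[
f(t,x)\ge c^2\exp\Big(-2\mu t+\frac{\delta}{2\mu}a^2t\Big)\quad\text{on }(0,T)\times J.
\]
\end{lem}

\begin{proof}
Fix $x\in J$ and put $\ell=4\mu/a$.

If $\ell\le2\delta$, take $I=(x-\ell/2,x+\ell/2)\subset J_\delta$ and its first eigenfunction $\varphi(y)=c\cos(\pi(y-x)/\ell)$. Then $v(t,y)=e^{-\mu t/\ell^2}\varphi(y)$. As $\ell<1$, we have $|v|\le ce^{-\mu t}\le|P_tu_0|$ on $(0,T)\times I$. Lemma \ref{lem-CS} gives
\[
f(t,x)\ge c^2\exp\Big(\frac{at}{\ell}-\frac{2\mu t}{\ell^2}\Big)=c^2\exp\Big(\frac{a^2t}{8\mu}\Big),
\]
which suffices because $\delta<1/4$.

If $\ell>2\delta$, take $I=(0,1)$ and $\varphi=u_0$. Lemma \ref{lem-CS} gives $f(t,x)\ge c^2e^{-2\mu t+at}$, and $a=\ell a^2/(4\mu)>\delta a^2/(2\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By the continuity of $u_0$ and by \eqref{kernel}, $\Phi$ extends continuously to $[0,\infty]\times(0,1)$, with
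\begin{align}\label{ends}
\Phi(0,x)=u_0(x),\qquad\Phi(\infty,x)=2\sin(\pi x)\int_0^1u_0(y)\sin(\pi y)\,dy.
\end{align}
Our hypothesis and $g_D>0$ make $\Phi$ positive on the compact set $[0,\infty]\times J$. Hence $\Phi\ge c$ on $[0,\infty]\times J_\delta$ for some $c,\delta>0$. Lemma \ref{lem-choice} with $T=\infty$ gives \eqref{main}, with $\kappa_1=c^2$ and $\kappa_2=\delta/(2\mu)$.
\end{proof}

\section{Proof of Theorem \ref{thm-general}}

We restart \eqref{ito} at a positive time, as is done in \cite{FJ}. The point is that the new initial value can be taken strictly positive, whatever the sign of $u_0$.

\begin{proof}[Proof of $(i)$]
Let $r=t_0/4$ and $\tilde f(t,x)=f(t+2r,x)$. Write \eqref{ito} at time $t+2r$. Discard the part $r<s<2r$ of the integral, and use $f(s,y)\ge(P_su_0(y))^2$ for $s\le r$. This gives
\[
\tilde f(t,x)\ge R(t,x)+a\int_0^t\!\!\int_0^1g_D(t-s,x,y)^2\tilde f(s,y)\,dyds,
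\]
where
\[
R(t,x)=(P_{t+2r}u_0(x))^2+a\int_0^r\!\!\int_0^1g_D(t+2r-s,x,y)^2(P_su_0(y))^2\,dyds.
\]

We claim that $R(t,x)\ge(P_t\psi(x))^2$ for some $\psi\in C[0,1]$ that is positive on $(0,1)$ and independent of $\lambda$. If $u_0\ge0$, take $\psi=P_{2r}u_0$; this works for all $\lambda>0$. In general, the Cauchy--Schwarz inequality and $P_{r-s}|P_su_0|\ge|P_ru_0|$ show that the inner integral in $R$ is at least
\[
\big(P_{t+2r-s}|P_su_0|(x)\big)^2\ge\big(P_{t+r}|P_ru_0|(x)\big)^2.
\]
For $\lambda\ge\lambda_0$ we may therefore take $\psi=\lambda_0K_L\sqrt r\,P_r|P_ru_0|$. It is positive on $(0,1)$, because $P_ru_0\not\equiv0$ by \eqref{kernel} and $(A.1)$.

Thus $\tilde f$ satisfies \eqref{ito} with $\psi$ in place of $u_0$. As in \eqref{ends}, $e^{\mu t}P_t\psi(x)$ is continuous and positive on $[0,\infty]\times(0,1)$, so it is at least some $c>0$ on $[0,\infty]\times J_{\gamma/2}$. By Lemma \ref{lem-choice},
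\[
f(t,x)\ge c^2\exp\Big(\Big(-2\mu+\frac{\gamma}{4\mu}a^2\Big)(t-2r)\Big),\qquad t>2r,\ x\in J.
\]
Since $t/2\le t-2r\le t$ for $t\ge t_0$, this proves $(i)$.
\end{proof}

\begin{proof}[Proof of $(ii)$ and $(iii)$]
We begin with sufficiency. If $u_0$ has no zero in $J$, then by continuity $|\Phi|\ge c$ on $[0,T]\times J_\delta$ for some $c,\delta,T>0$. Use Lemma \ref{lem-choice} for $t<T$ and part $(i)$ for $t\ge T$, and take the smaller constants. If \eqref{H} holds, then $\Phi$ has no zero on $[0,\infty]\times J$, and the proof of Theorem \ref{thm-main} applies to $|\Phi|$.

For necessity, we assume only the weaker form of \eqref{main}, with $-4\mu t$ in place of $-2\mu t$. When $t$ and $\lambda$ stay in bounded sets, $f$ is bounded (see Proposition \ref{prop-upper}). Also $\int_0^1g_D(s,x,y)^2dy\le Cs^{-1/2}$ by \eqref{kernel}. So It\^o's isometry and $(A.2)$ give, on such sets,
\[
0\le f(t,x)-(P_tu_0(x))^2\le C\lambda^2\sqrt t.
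\]
In case $(ii)$, let $t\downarrow0$ to get $u_0^2\ge\kappa_1$ on $J$. In case $(iii)$, let $\lambda\downarrow0$ to get $\Phi(t,x)^2\ge\kappa_1e^{-2\mu t}$ on $[0,\infty)\times J$. If the integral in \eqref{ends} vanished, \eqref{kernel} would give $\Phi=O(e^{-3\mu t})$, a contradiction. Hence $\Phi$ has no zero on the compact set $[0,\infty]\times J$, which is \eqref{H}.
\end{proof}

\section{Proof of Corollary \ref{cor}}

By Jensen's inequality and $|J|>\frac12$, each choice of $M_p$ satisfies
\[
\frac12\Big(\inf_{x\in J}f(t,x)\Big)^{p/2}\le M_p(t,\lambda)\le\E[\|u_\lambda(t)\|_{L^\infty}^p].
\]
Apply Theorem \ref{thm-general}$(i)$ on the left and Proposition \ref{prop-upper} on the right. Then take logarithms and let $t\to\infty$ or $\lambda\to\infty$. \qed

\section{Appendix}

The following upper bound is included to make the note self-contained. Its proof is standard: it combines the weighted norms of \cite{FK,FN} with the factorization method of \cite{DKZ}.

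\begin{prop}\label{prop-upper}
For $p\ge2$ there are $C_p$ and $C$, depending only on $p$ and $\nu$, such that, with $b=C_p(\lambda^2K_U^2+\lambda^4K_U^4)$,
\[
\E[\|u_\lambda(t)\|_{L^\infty}^p]^{1/p}\le C(1+b)\|u_0\|_{L^\infty}e^{(b-\mu)t},\qquad t>0.
\]
\end{prop}

\begin{proof}
By Jensen's inequality we may assume $p>2$. From \eqref{kernel} and $\int_0^1g_D\,dy\le1$,
\[
\|g_D(t,x,\cdot)\|_{L^2}^2\le C(1+t^{-1/2})e^{-2\mu t},\qquad\|g_D(t,x,\cdot)\|_{L^1}\le Ce^{-\mu t}.
\]
H\"older's inequality then gives $\|P_t\|_{L^p\to L^\infty}\le C(1+t^{-1/(2p)})e^{-\mu t}$.

Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Fix $T<\infty$ and put
\[
N=\sup_{t\le T,\,x\in[0,1]}e^{(\mu-b)t}\|u_\lambda(t,x)\|_p<\infty.
\]
For $0\le\alpha<1/4$, define
\[
Y_\alpha(t,x)=\lambda\int_0^t\!\!\int_0^1(t-s)^{-\alpha}g_D(t-s,x,y)\sigma(u_\lambda(s,y))\,w(dsdy).
\]
For $t\le T$, the inequalities of Burkholder and Minkowski give
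\begin{align*}
e^{2(\mu-b)t}\|Y_\alpha(t,x)\|_p^2&\le C\lambda^2K_U^2N^2\int_0^\infty s^{-2\alpha}(1+s^{-1/2})e^{-2bs}ds\\
&\le C'\big(C_p^{-1}+C_p^{-1/2}\big)b^{2\alpha}N^2,
\end{align*}
where $C'$ depends only on $p$, $\nu$ and $\alpha$. Choose $C_p$ so that the last expression is at most $N^2/4$ when $\alpha=0$. As $u_\lambda=P_tu_0+Y_0$, we get $N\le C\|u_0\|_{L^\infty}+N/2$. Since $T$ is arbitrary,
\[
\|Y_\alpha(t,x)\|_p\le Cb^\alpha\|u_0\|_{L^\infty}e^{(b-\mu)t},\qquad t>0.
\]

Now fix $\alpha\in(\frac1{2p},\frac14)$. The stochastic Fubini theorem and the beta integral give
\[
Y_0(t)=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}P_{t-s}Y_\alpha(s)\,ds.
\]
By the $L^p\to L^\infty$ bound and Minkowski's inequality,
\[
\E[\|Y_0(t)\|_{L^\infty}^p]^{1/p}\le Cb^\alpha\|u_0\|_{L^\infty}e^{(b-\mu)t}\int_0^\infty s^{\alpha-1}(1+s^{-1/(2p)})e^{-bs}ds.
\]
The integral is at most $Cb^{-\alpha}(1+b^{1/(2p)})$. Adding the bound $\|P_tu_0\|_{L^\infty}\le Ce^{-\mu t}\|u_0\|_{L^\infty}$ finishes the proof.
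\end{proof}

\end{document}
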